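\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Heisenberg Hamiltonians determined by their spectra]
{Heisenberg Hamiltonians\\ Determined by Their Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Heisenberg Hamiltonians with arbitrary couplings on $N$ sites of
spin $s$. We prove that a generic isospectral class is finite unless $s=1/2$
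and $N=3,4,5$, the exceptions predicted by Schmidt and Luban. For $s\ge3/2$
all classes are finite. If $s\ge3/2$ or $N\ge12$, the spectrum determines
generic couplings up to a permutation of the sites.
\end{abstract}

\maketitle

\section{Introduction}

A Heisenberg Hamiltonian on $N$ sites is an operator on $V^{\otimes N}$ of
the form
\begin{equation}\label{H}
H(J)\,=\sum_{1\le i<j\le N}J_{ij}\;\bS_i\cdot\bS_j\,.
\end{equation}
Here $V$ is the irreducible $\mathfrak{sl}_2$-module of spin
$s\in\{1/2,1,3/2,\dots\}$, $\bS_i$ is the vector of spin operators of the
$i$-th factor, and the couplings $J_{ij}$ are real. Couplings $J$ and $J'$
are called isospectral if $H(J)$ and $H(J')$ have the same eigenvalues with
the same multiplicities. This is equivalent to having the same specific heat
at all temperatures \cite{SL}. Permuting the sites gives isospectral
couplings. In this paper we show that, as a rule, there are no others.

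A systematic study of isospectral couplings was begun by Schmidt and Luban
\cite{SL} in connection with measurements on magnetic molecules. They
described continuous isospectral families for $s=1/2$ and $N=3,4$, the first
of which goes back to Grachev, and showed that for $N=3$ such families
disappear when $s>1/2$. On the basis of a count of parameters, they
conjectured that continuous families occur only for $s=1/2$ and $N=3,4,5$.
For $s=1/2$ this can hold only for generic couplings, since decoupled sites
can be added to any family. We prove the conjecture for generic couplings for
all $N$ and $s$, and for all couplings if $s\ge3/2$.

We also exclude discrete ambiguities. Generic couplings are determined by the
spectrum up to a permutation for every $N$ if $s\ge3/2$, and for $N\ge12$ if
$s=1/2$ or $s=1$. For $s\ge3/2$ there is a version for couplings supported on
any connected graph. Two questions remain open. We do not know whether
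nongeneric continuous families exist for $s=1$. For $s\le1$ and $N\le11$,
outside the three exceptional cases, we prove uniqueness only on a nonempty
open set of couplings.

The uniqueness question for general $k$-local Hamiltonians was raised in
\cite{CPR}. There generic uniqueness was reduced to the existence of one
suitable example, and an example was found numerically for a short
translation invariant chain. In \cite{AD}, \cite{PSA} spin Hamiltonians were
identified from dynamical data, which involve more than the eigenvalues. In
\cite{Sh} a related inverse problem was studied for unweighted sums of
transpositions.

For $s\ge3/2$ the proof is arithmetic: modulo a prime dividing the numerator
of $s$, the two-magnon energies are the couplings themselves. Reduction
modulo a prime is used in a similar way in complex dynamics \cite{E}, and the
count of solutions is that of the additive inverse eigenvalue problem
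\cite{F}. For $s\le1$ there is no such prime. In that case we follow the
general plan of \cite{CPR} and pass from one example to generic couplings.
We construct the example from asymptotics at a special point, and then show
that the number of isospectral branches is constant.

\section{Heisenberg Hamiltonians and their spectra}

\subsection{Levels and the spectral map}
Let $N\ge2$, and let $E_N=\R^{\binom N2}$ be the space of couplings. For
$n<N$ we regard $E_n$ as a subspace of $E_N$. Complex couplings are allowed
only where indicated. The word \emph{generic} means outside a proper
algebraic subset.

Set $[S]=S(S+1)$ and $e_1(J)=\sum J_{ij}$. Let $C_n\in E_n$ be the vector
with all entries equal to $1$. For $x\in\R^N$ define $\hat x\in E_N$ by
$\hat x_{ij}=x_i+x_j$, and set
\[
Q(x)\,=\,\sum_i x_i\,\bS_i\cdot(\bS_1+\dots+\bS_N)\,=\,H(\hat x)+[s]\sum_ix_i\,.
\]

Let $M_S=M_S(N)\subset V^{\otimes N}$ be the space of highest weight vectors
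of spin $S$, and let $d_S=d_S(N)$ be its dimension. We consider only those
$S$ for which $d_S>0$. The operator $H(C_N)$ acts on $M_S$ as the scalar
$([S]-N[s])/2$, and $Q(x)$ vanishes on $M_0$. By symmetry,
\begin{equation}\label{traces}
\tr_{M_S}H(J)=d_S\,\frac{[S]-N[s]}{N(N-1)}\,e_1(J)\,,\qquad
\tr_{M_S}Q(x)=d_S\,\frac{[S]}N\sum_ix_i\,.
\end{equation}

The eigenvalues $\la_\al(J)$ of $H(J)$ on $M_S$ are called the \emph{levels}
of spin $S$. Define the \emph{spectral map}
\[
\sigma_N(J)\,=\,\bigl(\tr_{M_S}H(J)^k\bigr)_{S,\;1\le k\le d_S}\,.
\]
A vector $X$ lies in the kernel of $d\sigma_N$ at $J$ if and only if
$\tr_{M_S}H(X)f(H(J))=0$ for all $S$ and all polynomials $f$.

Call $J$ \emph{simple} if all levels of all spins are distinct. The commuting
operators $H(C_2),\dots,H(C_N)$ have simple joint spectrum on
$\bigoplus_SM_S$ by the Clebsch--Gordan rule. So a generic $J$ is simple.

\begin{lem}\label{simple}
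The isospectral class of a simple $J$ is the fibre of $\sigma_N$ through $J$.
\end{lem}

\begin{proof}
If $J'$ is isospectral to $J$, then $H(J')$ has $\sum d_S$ distinct
eigenvalues, so $J'$ is simple. The spin of each level is then read off from
its multiplicity $2S+1$ in $V^{\otimes N}$.
\end{proof}

\subsection{One and two magnons}
Realize $V$ as the space of polynomials in $t$ of degree at most $2s$, with
$S^+=\partial$, $S^z=s-t\partial$, $S^-=2st-t^2\partial$. Then
\begin{equation}\label{diff}
\bS_i\cdot\bS_j\,=\,s^2-s\,(t_i-t_j)(\partial_i-\partial_j)
-\tfrac12(t_i-t_j)^2\partial_i\partial_j\,,
\end{equation}
and $M_{Ns-k}$ consists of the translation invariant forms of degree $k$ in
$V^{\otimes N}$. The level of spin $Ns$ equals $s^2e_1(J)$. On $M_{Ns-1}$ we
have $H(J)=s^2e_1(J)-sL(J)$. Here $L(J)$ is the Laplacian matrix,
$L_{ij}=-J_{ij}$, $L_{ii}=\sum_{j\ne i}J_{ij}$, acting on vectors with zero
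sum.

If $s\ge1$, the forms $q_{ij}=(t_i-t_j)^2$, $i<j$, are a basis of $M_{Ns-2}$.
For distinct $i,j,k,l$, the operator $(t_i-t_j)(\partial_i-\partial_j)$ acts
by
\[
q_{ij}\mapsto4q_{ij}\,,\qquad q_{ik}\mapsto q_{ij}+q_{ik}-q_{jk}\,,\qquad
q_{kl}\mapsto0\,.
\]
The last term in \eqref{diff} fixes $q_{ij}$ and kills the other basis
vectors. Hence in this basis
\begin{equation}\label{two}
H(J)-s^2e_1(J)\,=\,\diag(J_{ij})-s\,B(J)\,,
\end{equation}
where the entries of $B(J)$ are linear forms in $J$ with integer
coefficients.

For $N=3$ let $e_1,e_2,e_3$ be the elementary symmetric functions of the
three couplings. The characteristic polynomial of $L(J)$ is
$u^2-2e_1u+3e_2$. If $s=1$, then by \eqref{two} the characteristic polynomial
of $e_1-H(J)$ on $M_1$ is
\begin{equation}\label{cubic}
u^3-5e_1u^2+(6e_1^2+7e_2)\,u-15e_1e_2+10e_3\,.
\end{equation}

\subsection{Main results}

\begin{thm}\label{T1}
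If $s\ge3/2$, every isospectral class is finite. Every fibre of $\sigma_N$
contains at most $\binom N2!$ points, even if complex couplings are allowed.
\end{thm}

\begin{thm}\label{T2}
If $s=1/2$ and $N=3,4,5$, the isospectral class of a generic $J$ has positive
dimension. In all other cases it is finite, and there is a nonempty open
subset of $E_N$ on which the isospectral classes are the orbits of the
symmetric group.
\end{thm}

\begin{thm}\label{T3}
Let $s\ge3/2$ or $N\ge12$. If $J$ is generic, then every $J'$ isospectral to
$J$ is obtained from $J$ by a permutation of the sites.
\end{thm}

\begin{thm}\label{T4}
Let $s\ge3/2$. Let $J$ be generic among the couplings supported on a
connected graph with vertices $1,\dots,N$ and $m$ edges. Let $J'$ be a
complex vector with at most $m$ nonzero entries and with the same levels of
spins $Ns$, $Ns-1$, $Ns-2$ as $J$. Then $J'$ is obtained from $J$ by a
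permutation of the sites.
\end{thm}

\section{Reduction modulo a prime}

In this section $s\ge3/2$, so there is a prime $p$ with $|s|_p<1$. Consider
any extension of the $p$-adic absolute value to $\C$. Set
$\|J\|=\max|J_{ij}|_p$, and denote residues by a bar. Let $P(u;J)$ be the
characteristic polynomial of the matrix \eqref{two}. If $\|J\|\le1$, then
\begin{equation}\label{red}
\overline{P(u;J)}\,=\,\prod_{i<j}\,(u-\bar J_{ij})\,.
\end{equation}
After rescaling, this shows that for every complex $J$ the largest $p$-adic
absolute value of a root of $P(u;J)$ equals $\|J\|$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $d=\binom N2$. The nonleading coefficients of $P(u;J)$ are forms of
degrees $1,\dots,d$ in $d$ variables, and we have just seen that their only
common zero is $J=0$. So they define a finite map $\C^d\to\C^d$ of degree
$d!$. This proves the second claim. The spectrum of $H(J)$ leaves finitely
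many possibilities for $\sigma_N(J)$, which proves the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The case $N=2$ is clear, so let $N\ge3$. Let $\Gamma$ be the set of edges.
The set of $J\in\C^\Gamma$ for which the claim fails is constructible over
$\Q$. So it suffices to consider $J$ with entries algebraically independent
over $\Q$. Choose the absolute value on $\C$ to extend the Gauss norm on
$\Q(J)$. Then the residues $\bar J_e$, $e\in\Gamma$, are algebraically
independent over $\mathbb F_p$.

We have $P(u;J')=P(u;J)$, hence $\|J'\|=1$. By \eqref{red}, the support
$\Gamma'$ of $J'$ has exactly $m$ edges, and there is a bijection
$\pi:\Gamma\to\Gamma'$ with $\bar J'_{\pi(e)}=\bar J_e$.

The Laplacians of $J$ and $J'$ have the same eigenvalues. The second
elementary symmetric function of the eigenvalues, and their product divided
by $N$, are
\[
3\sum_{e,f\ \rm adjacent}J_eJ_f+4\sum_{e,f\ \rm disjoint}J_eJ_f\,,
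\qquad\quad\sum_{{\rm spanning\ trees}\ F}\ \prod_{e\in F}J_e\,,
\]
the first two sums being over unordered pairs. Pass to residues and compare
coefficients. We see that $\pi$ and $\pi^{-1}$ preserve adjacency of edges
and spanning trees. Hence $\Gamma'$ is connected, and $\pi^{\pm1}$ preserve
triangles. As in \cite{W}, it follows that $\pi$ is induced by a permutation
of the vertices. Indeed, the vertices of degree at least two correspond to
the maximal sets of pairwise adjacent edges containing no triangle, and the
leaves are matched through their edges. So we may assume that
$\Gamma'=\Gamma$ and $\|J'-J\|<1$.

The first $m$ nonleading coefficients of $P$ define a polynomial map
$\C^\Gamma\to\C^m$ with $p$-integral coefficients. By \eqref{red}, its
Jacobian at $J$ reduces, up to sign, to the Vandermonde determinant of the
$\bar J_e$. So the Jacobian is a unit. The Taylor formula gives
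$\|J'-J\|\le\|J'-J\|^2$, and hence $J'=J$.
\end{proof}

Theorem \ref{T4} for the complete graph and Lemma \ref{simple} give Theorems
\ref{T2} and \ref{T3} for $s\ge3/2$. \emph{From now on $s=1/2$ or $s=1$.}
We use analytic perturbation theory of Hermitian matrices \cite{K} and basic
facts on semialgebraic sets \cite{BCR}.

\section{Rigid points}

\subsection{Leading forms}
Let a finite group $G$ act linearly on a real vector space $E$. Call a
$G$-invariant polynomial map $\sigma:E\to\R^m$ \emph{admissible} if its
components are homogeneous of positive degrees and $\sigma^{-1}(0)=\{0\}$.
Such a map is proper. The map $\sigma_N$ is admissible for the symmetric
group.

Call a point \emph{regular} if $d\sigma$ is injective there,
\emph{determined} if its fibre is its $G$-orbit, and \emph{rigid} if it is
regular and determined. The rigid points form an open set, since $\sigma$ is
proper and is injective near a regular point.

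Let $C$ be a determined point. Let $\varphi_i=\theta_i\circ\sigma$ be
finitely many functions, with $\theta_i$ analytic near $\sigma(C)$. Suppose
that
\[
\varphi_i(C+X)=\psi_i(X)+O(|X|^{k_i+1})\,,
\]
where $\psi_i$ is a form of degree $k_i\ge1$. We call $\psi=(\psi_i)$ a
\emph{reduction} of $\sigma$ at $C$. It is invariant under the stabilizer
$G_C$. The power sums of a cluster of eigenvalues are analytic functions of
the characteristic polynomial, and we build the $\varphi_i$ from them.

\begin{lem}\label{reduction}
If $\psi$ is admissible for $G_C$ and has a rigid point, then $\sigma$ has a
rigid point.
\end{lem}

\begin{proof}
Let $X$ be rigid for $\psi$. The maps
$\Phi_\eps(Y)=(\eps^{-k_i}\varphi_i(C+\eps Y))$ tend to $\psi$ as $\eps\to0$,
together with derivatives, on compact sets. So for small $\eps$ they are
injective immersions on a fixed neighbourhood of $X$. In particular,
$C+\eps X$ is regular.

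Suppose that for a sequence $\eps\to+0$ there are points $C+\eps X_\eps$ in
the fibre of $C+\eps X$ but not in its orbit. After passing to a subsequence
and applying an element of $G$, we have $\eps X_\eps\to0$. If
$r=|X_\eps|\to\infty$, then $\Phi_{\eps r}(X_\eps/r)\to0$, which contradicts
$\psi^{-1}(0)=\{0\}$. So we may assume that $X_\eps$ converges. The limit
lies in the fibre of $\psi$ through $X$, and after applying an element of
$G_C$ it equals $X$. Then $X_\eps=X$ by injectivity, a contradiction.
\end{proof}

\subsection{Adding a site}
Let $N=n+1$. Write points of $E_N$ as $(J,x)$, where $J\in E_n$ and
$x_i=J_{iN}$. The space $M_T(N)$ is the direct sum of the \emph{blocks}
$M_S(n)$, $S=|T-s|,\dots,T+s$. The blocks are the eigenspaces of $H(C_n)$. By
the Wigner--Eckart theorem, the compression of $H(J,x)$ to a block is
\begin{equation}\label{block}
H(J)+\ga_{S,T}\,Q(x)\,,\qquad\ga_{S,T}=\frac{[T]-[S]-[s]}{2[S]}\,,
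\end{equation}
where $\ga_{0,T}=0$. Let $\psi_n(J,x)$ be the collection of traces of powers
of all the operators \eqref{block}.

If $n\ge3$ and $0<S<ns$, then $M_S(n)$ itself consists of at least two
blocks. Hence
\begin{equation}\label{nonscalar}
Q(0,\dots,0,1)\ \text{ is not a scalar on }M_S(n)\,.
\end{equation}

\begin{lem}\label{star}
For $n\ge3$ the point $C_n$ is determined for $\sigma_{n+1}$. Thus $\psi_n$
is a reduction of $\sigma_{n+1}$ at $C_n$.
\end{lem}

\begin{proof}
Let $K$ lie in the fibre of $C_n$. From the levels of spin $Ns-1$ we get
$L(K)=n(\Pi-vv^t)$, where $\Pi$ is the projector onto vectors with zero sum
and $v$ is a unit vector with zero sum. The trace of $H(K)^2$ on
$V^{\otimes N}$ gives $\sum K_{ij}^2$. Since
$\tr L^2=\sum L_{ii}^2+2\sum K_{ij}^2$, the sum $\sum v_i^4$ is the same as
for $K=C_n$, where $v$ is proportional to $(1,\dots,1,-n)$. It remains to
show that only this vector, up to sign and permutation, maximizes
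$\sum v_i^4$.

At a maximum all $v_i$ are roots of a cubic with no quadratic term. If three
of them are distinct, their sum is zero. Rotating this triple about the axis
$(1,1,1)$ preserves the sums of first, second and fourth powers, and produces
a maximum with four distinct coordinates. This is impossible. So there are
two values, with multiplicities $k$ and $N-k$, and
$\sum v_i^4=N/(k(N-k))-3/N$. This is largest exactly for $k=1$ and $k=N-1$.
\end{proof}

\begin{lem}\label{step}
\textup{(a)} If $n\ge3$ and a complex point $J$ is regular for $\sigma_n$,
then $(J,0)$ is regular for $\psi_n$.

\textup{(b)} Let $s=1$, $n\ge3$, or $s=1/2$, $n\ge5$. If
$\psi_n(J',x)=\psi_n(J,0)$, then $x=0$ and $\sigma_n(J')=\sigma_n(J)$. In
particular, $\psi_n$ is admissible.
\end{lem}

\begin{proof}
(a) Let $(X,x)$ lie in the kernel of $d\psi_n$. Each $S>0$ occurs with at
least two distinct values of $\ga_{S,T}$. So $H(X)f(H(J))$ and $Q(x)f(H(J))$
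have zero trace on every $M_S(n)$, for every polynomial $f$. The first fact
gives $X=0$. The second gives $\sum x_i=0$ by \eqref{traces}. Then
$Q(x)=H(\hat x)$, so $\hat x=0$ and $x=0$.

(b) The blocks with $S=ns$ give $\sum x_i=0$. The vectors $\hat x$ with
$\sum x_i=0$ form an irreducible representation of the symmetric group, which
occurs in $E_n$ once. Hence
$\tr_{M_S}H(K)H(\hat x)=b_S\,K\cdot\hat x$ for all $K$, and $b_S>0$ for
$0<S<ns$ by \eqref{nonscalar}. Let $s\le S<ns$. For $T=S+s$ and $T=S-s$ the
values of $\ga_{S,T}$ are $s/(S+1)$ and $-s/S$. Equating the traces of the
squares of these two blocks, we get
\[
2\,J'\cdot\hat x\,=\,s\,|\hat x|^2/[S]\,.
\]
There are at least two such $S$, so $\hat x=0$.
\end{proof}

\subsection{Six sites of spin $1/2$}

\begin{lem}\label{six}
For $s=1/2$ the map $\sigma_6$ has a rigid point.
\end{lem}

\begin{proof}
By Lemmas \ref{star} and \ref{step}(b), the point $(C_4,0)$ is determined for
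$\psi_5$. By Lemma \ref{reduction}, applied twice, it is enough to find an
admissible reduction of $\psi_5$ at $(C_4,0)$ which has a rigid point.

\smallskip
\emph{Coordinates.} Let $\chi_1=(1,1,-1,-1)$, $\chi_2=(1,-1,1,-1)$,
$\chi_3=(1,-1,-1,1)$. With all indices at most $4$, set
\[
\bA=\sum_i\bS_i\,,\qquad\bD_r=\sum_i\chi_r(i)\,\bS_i\,,\qquad
\Omega_r=\sum_{i<j,\ \chi_r(i)=\chi_r(j)}\bS_i\cdot\bS_j\,.
\]
Write a point of $E_5\oplus\R^5$ as $(C_4+J,b)$, where
\begin{gather*}
H(J)=hH(C_5)+cH(C_4)+\sum_{r=1}^3
\Bigl(\dl_r\Omega_r+\bD_r\cdot\bigl(\tfrac12w_r\bA+x_r\bS_5\bigr)\Bigr),
\qquad\sum_r\dl_r=0\,,\\
b=h'(1,1,1,1,1)-c'(0,0,0,0,1)+\sum_ry_r\,(\chi_r,0)\,.
\end{gather*}
The stabilizer of $C_4$ permutes the $\dl_r$. It acts on each of
$w,x,y\in\R^3$ as the group $W$ of signed permutations with an even number of
sign changes.

The blocks with $S=5/2$ give the linear forms $e_1(J)$ and $\sum b_i$. Up to
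additive constants, the other four blocks are the operators
$H(C_4+J+\ga\hat b)$ on $M_S(5)$, where
\[
(S,\ga)=(\tfrac32,\tfrac15),\quad(\tfrac32,-\tfrac13),\quad
(\tfrac12,\tfrac13),\quad(\tfrac12,-1)\,.
\]
Adding $\ga\hat b$ to $J$ replaces $(c,\dl,w,x)$ by
$(c+\ga c',\dl,w+2\ga y,\xi)$, where $\xi=x+\ga y$. The eigenvalues form
clusters according to the spin $a=2,1,0$ of $\bA$, on which $H(C_4)$ equals
$3/2$, $-1/2$, $-3/2$. Only the term $\sum\xi_r\bD_r\cdot\bS_5$ changes $a$.

\smallskip
\emph{The clusters $a=1$.} Use the basis $\frac12\sum_i\chi_r(i)t_i$ of
$M_1(4)$. The compression of $\bD_r$ to $a=1$ is $-F_r\otimes\bA$, where
$F_r$ exchanges the two basis vectors with indices different from $r$ and
kills the third. Also, $\bA\cdot\bS_5$ equals $1/2$ for $S=3/2$ and $-1$ for
$S=1/2$. So, to first order and after subtracting the mean, the four clusters
are the spectra of the matrices $\diag(\dl)-\sum v_rF_r$, where $v$ runs
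through
\[
v^1=w+\tfrac12x+\tfrac12y,\quad v^2=w+\tfrac12x-\tfrac56y,\quad
v^3=w-x+\tfrac13y,\quad v^4=w-x-y.
\]
The only constraint on these vectors is $v^1+v^4=v^2+v^3$. We obtain the
leading forms
\begin{equation}\label{f1}
|\dl|^2+2|v^i|^2,\qquad
\dl_1\dl_2\dl_3-2f(v^i)-\sum_r\dl_r(v^i_r)^2,\qquad
\text{where }f(v)=v_1v_2v_3\,.
\end{equation}

\smallskip
\emph{The clusters $a=2$ and $a=0$.} For $S=3/2$ the unit vector with $a=2$
is $(t_1+\dots+t_4-4t_5)/\sqrt{20}$. Its matrix elements with the three basis
vectors above are $-\sqrt5\,\xi_r/2$. So the second order shift is
$5|\xi|^2/8$.

On $M_0(4)$ we have $\bD_r\cdot\bD_r=6+4\Omega_r$. We also have
$\bD_r\cdot\bD_{r'}=0$ for $r\ne r'$, since the Klein four-group acts
trivially there. So for $S=1/2$, $a=0$ the second order term of the effective
Hamiltonian is $-\sum\xi_r^2(3/2+\Omega_r)$. Its mean value is $-|\xi|^2$.

Let $m$ be the mean of the cluster minus the mean of all eigenvalues on
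$M_S(5)$. Set $g_\ga=\frac23m-1$ for $a=2$ and $g_\ga=-\frac53m-1$ for $a=0$.
Up to terms of third order,
\[
g_\ga=c+\ga c'+\tfrac5{12}|\xi|^2\quad(\ga=\tfrac15,-\tfrac13),\qquad
g_\ga=c+\ga c'+\tfrac53|\xi|^2\quad(\ga=\tfrac13,-1).
\]
This gives the linear forms $c,c'$. The combinations
$g_{1/3}+g_{-1}-2g_{-1/3}$ and $4g_{1/3}+g_{-1/3}-5g_{1/5}$ have leading
forms proportional to
\begin{equation}\label{f2}
6|x|^2-4\,x\cdot y+\tfrac{38}9|y|^2,\qquad
12|x|^2+8\,x\cdot y+\tfrac{76}{45}|y|^2.
\end{equation}
For the cluster $a=0$ the sum of squared deviations from the mean is
$3|\dl|^2-6\sum\dl_r\xi_r^2$, up to terms of fourth order. Taking it for
$\ga=1/3$, and its difference for $\ga=1/3$ and $\ga=-1$, we get the leading
forms
\begin{equation}\label{f3}
|\dl|^2,\qquad\sum_r\dl_r\,y_r\,(3x_r-y_r)\,.
\end{equation}

Let $\psi$ consist of the four linear forms, which give $h,h',c,c'$, and the
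forms \eqref{f1}--\eqref{f3}. We have
$|v^1|^2-|v^2|^2-|v^3|^2+|v^4|^2=4\,x\cdot y+\frac49|y|^2$. This form and the
forms \eqref{f2} are linearly independent. It follows that the quadratic
components of $\psi$ span $|\dl|^2$ and all the scalar products of $w,x,y$.
In particular, $\psi$ is admissible.

\smallskip
\emph{A rigid point.} We take $\dl=0$ and $w,x,y$ linearly independent. A
vector in the kernel of $d\psi$ then consists of a variation $\dot\dl$ and an
infinitesimal rotation $\omega$ of the triple $w,x,y$, such that
\[
2\,\omega\cdot(v^i\times\nabla f(v^i))+\sum_r\dot\dl_r(v^i_r)^2=0\,,\qquad
\sum_r\dot\dl_r\,y_r(3x_r-y_r)=0\,.
\]
Let $v^1,\dots,v^4$ be $(0,1,1)$, $(1,0,0)$, $(0,1,2)$, $(1,0,1)$. The
equation with $i=2$ gives $\dot\dl_1=0$, and the last equation gives
$\dot\dl_1+\dot\dl_2+3\dot\dl_3=0$. So $\dot\dl=0$. Then $\omega$ is
orthogonal to $(0,1,-1)$, $(0,4,-2)$, $(-1,0,1)$, and $\omega=0$. Hence a
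generic point with $\dl=0$ is regular.

Such a point is determined if the equations $f(Uv^i)=f(v^i)$ for an
orthogonal matrix $U$ imply $U\in W$. It remains to verify this for a
nonempty open set of quadruples. Take
\[
v^1,v^4=z\pm\eps k,\qquad v^2,v^3=z\pm\eps l,\qquad
z=(0,1,2),\quad k=(1,2,-1),\quad l=(1,0,0),
\]
and set $g=f\circ U$. As $\eps\to0$, suitable linear combinations of the
$g(v^i)$ tend to
\[
g(z),\qquad dg_z(k),\qquad dg_z(l),\qquad d^2g_z(k,k)-d^2g_z(l,l)\,,
\]
together with their derivatives in $U$. The first three functions give
$\nabla g(z)$ by Euler's identity. So they give the values of $|v|^2$,
$f(v)$, $|\nabla f(v)|^2$ at $v=Uz$. These are the basic invariants of $W$,
and their differentials at $z$ are independent.

Suppose that the four functions take the same values at $U$ as at the
identity. Modulo $W$, the matrix $U$ then fixes $z$ and $\nabla f(z)=2l$. So
it is the identity or the reflection sending $k$ to $(1,-2,1)$. The fourth
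function equals $6$ for the identity and $-6$ for the reflection. Thus
$U\in W$. The same argument for infinitesimal rotations shows that the four
functions define an immersion at the identity. By compactness of the
orthogonal group, both properties hold for the functions $f(Uv^i)$ when
$\eps$ is small, and they persist for nearby quadruples.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $s=1/2$ and $N=3,4,5$. There are $3,6,10$ levels, and by \eqref{traces}
they satisfy $1,2,2$ linear relations. So the rank of $\sigma_N$ is at most
$2,4,8$, while $\dim E_N=3,6,10$. Hence the fibre through a generic point has
positive dimension. The case $N=2$ is clear.

For $s=1$ and $N=3$, the functions $e_1,e_2,e_3$ are polynomials in the
components of $\sigma_3$, by \eqref{cubic} and the formula preceding it. So
any $J$ with distinct entries is rigid. For $s=1/2$ and $N=6$ a rigid point
is given by Lemma \ref{six}. If $J$ is rigid for $\sigma_n$, then $(J,0)$ is
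rigid for $\psi_n$ by Lemma \ref{step}, and $\sigma_{n+1}$ has a rigid point
by Lemma \ref{reduction}. Thus in all the remaining cases the rigid points
form a nonempty open set.

Let $Z\subset E_N$ be the set of nonregular points, and let
\begin{equation}\label{bad}
\tilde Z=\sigma_N^{-1}(\sigma_N(Z))\,.
\end{equation}
This set is closed and semialgebraic. It has the same dimension as $Z$, since
the fibres of $\sigma_N$ are discrete off $Z$. So it lies in a proper
algebraic subset. Off $\tilde Z$ the fibres are compact and discrete, hence
finite. In view of Lemma \ref{simple}, Theorem \ref{T2} is proved. \qed

\section{Generic uniqueness}

\subsection{Linear relations between levels}
Here the levels are regarded as germs of algebraic functions of complex $J$.
Let $\mathcal R_N$ be the space of complex vectors $(\rho_\al)$ such that the
second derivative of $\sum\rho_\al\la_\al$ along every vector $\hat y$
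vanishes identically. This space is preserved by analytic continuation and by
permutations of the sites.

\begin{lem}\label{relations}
\textup{(a)} The monodromy group is transitive on the levels of each spin.

\textup{(b)} Every $\rho\in\mathcal R_N$ is constant on the levels of each
positive spin.
\end{lem}

\begin{proof}
For $N=2$ there is nothing to prove. Let $N=3$. The discriminant of
$u^2-2e_1u+3e_2$ is not a square. The Galois group of \eqref{cubic} over
$\C(e_1,e_2,e_3)$ is the full symmetric group, so its group over $\C(J)$ is a
normal subgroup. Its discriminant at $e_1=0$ is $-4(343e_2^3+675e_3^2)$, which
is not the square of a polynomial in $J$. Hence this subgroup is the whole
group. Modulo the vectors constant on each spin, the monodromy representation
is therefore a sum of nonisomorphic irreducible ones. If (b) failed, the
difference of two levels of the same spin would be linear, because the
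$\hat y$ fill $E_3$. But monodromy changes the sign of that difference.

Let $N=n+1\ge4$, and assume that the lemma holds for $n$. Take as a base
point $C_n+\eps J^0$, where $J^0\in E_n$ is simple and $\eps$ is small. Near
this point the levels of spin $T$ are labelled by pairs $(\al,T)$, where
$\al$ is a level for $n$ sites, and they are grouped into blocks.

\smallskip
\emph{Claim. Let a partition of the levels of spin $T$ be compatible with
analytic continuation and with permutations of the sites. If its classes are
unions of blocks, then it has only one class.}

Let $q(J)$ be the sum over the classes of the squared difference between the
mean of the class and the mean of all levels of spin $T$. This function is
single-valued, locally bounded and homogeneous. So it is a quadratic form,
nonnegative on $E_N$, and its kernel is invariant under permutations. The
kernel contains $C_N$. By \eqref{traces} it contains all $J\in E_n$ with
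$e_1(J)=0$. Since $n\ge3$, we get $q=0$.

Evaluating at $C_n$, we see that all classes have the same mean value of
$[S]$. There are at most three blocks. So if the Claim fails, then $s=1$ and
the classes are $\{S=T\}$ and $\{S=T\pm1\}$. The mean of $[S]$ on $M_T(N)$ is
$[T]-2[T]/N+2$. Hence $[T]=N$ and $T\ge2$. The branching rule now gives
$d_T(n)<d_{T-1}(n)+d_{T+1}(n)$, so the two classes cannot be exchanged.

Therefore the sum of squared deviations from the mean within the class
$\{S=T\}$ is also an invariant nonnegative quadratic form. It vanishes at
$C_n$ and $C_N$. The permutations of $C_N-C_n$ span all the $\hat y$, so the
form vanishes on the lines $C_n+t\hat y$. But for $y\in\R^n$ this class
splits along such a line, to first order, as the spectrum of
$(1+\ga_{T,T})Q(y)$. Since $1+\ga_{T,T}=1-1/N$, this contradicts
\eqref{nonscalar}. The Claim is proved.

\smallskip
By induction, the monodromy along loops in the complexification of $E_n$ is
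transitive on each block. So the Claim applies to the orbits of the monodromy
group, which gives (a).

Let $\rho\in\mathcal R_N$. By \eqref{block}, the coefficient of $\eps$ in
$\la_{\al,T}(C_n+\eps J,\eps x)$ is $\la_\al(J+\ga\hat x)$ plus a linear
form, where $\ga=\ga_{S,T}$ and $S$ is the spin of $\al$. For $y\in\R^n$, let
$\partial$ be the derivative along $\hat y\in E_n$. The corresponding vector
in $E_N$ is $(\hat y,y)$, so
\[
\sum_{\al,T}\rho_{\al,T}\,(1+\ga)^2\,(\partial^2\la_\al)(J+\ga\hat x)=0\,.
\]
Put $x=ty$ and differentiate $k$ times at $t=0$. We get
$\partial^{k+2}F_k=0$, where
\[
F_k=\sum_{\al,T}\rho_{\al,T}\,(1+\ga)^2\ga^k\,\la_\al\,.
\]
Along a real line the levels continue analytically and grow at most linearly.
Hence $\partial^2F_k=0$. Apply (b) for $n$ sites to all the $F_k$ and invert
a Vandermonde matrix. We find that $\rho_{\al,T}(1+\ga)^2$ is constant on
each block with $S>0$. The factor $1+\ga=([T]+[S]-[s])/(2[S])$ is nonzero if
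$S,T>0$, because $s\le1$.

Fix $T>0$. Call two levels of spin $T$ equivalent if every
$\rho\in\mathcal R_N$ takes the same value on them. Each block with $S>0$
lies in one class, and by (a) all classes have the same size. Suppose that
there is a block with $S=0$. The loops used above act transitively on it and
preserve the other blocks. So it lies in the class of another block, or it is
a union of classes. In the second case it is a single class, since
$d_0(n)=d_s(n-1)\le d_1(n)$. Thus the Claim applies and gives (b).
\end{proof}

\begin{cor}\label{gaps}
Let $N\ge6$, $\al\ne\al'$ and $\beta\ne\beta'$. If the germs
$\la_\al-\la_{\al'}$ and $\la_\beta-\la_{\beta'}$ are proportional, then
$\{\al,\al'\}=\{\beta,\beta'\}$.
\end{cor}

\begin{proof}
For $N=6$ the numbers $d_S$ with $S<Ns$ are $5,9,5$ if $s=1/2$, and
$5,15,29,40,36,15$ if $s=1$. By the branching rule, $d_S\ge5$ for all $N\ge6$
and $S<Ns$. Consider a linear relation between at most four levels. By Lemma
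\ref{relations}(b) it involves only the spins $0$ and $Ns$. So its part of
spin $0$ is a linear function. On $E_{N-1}$ the levels of spin $0$ become the
levels of spin $s$ for $N-1$ sites. Applying the lemma again, we see that
their coefficients vanish. Hence the relation is trivial.
\end{proof}

\subsection{The set of nonregular points}
In this subsection all couplings are complex. Let $Z_n$ be the set of
nonregular points of $\sigma_n$. For $n\ge6$ it is a proper algebraic cone,
since rigid points exist. Let $f_n$ be a homogeneous polynomial defining the
union of its components of codimension one, with $f_n=1$ if there are none.

If the levels of each spin are distinct at $J$, denote by $p_\al(X)$ and
$g_\al\cdot x$ the diagonal entries of $H(X)$ and $Q(x)$ in an eigenbasis of
$H(J)$.

\begin{lem}\label{omit}
Let $n\ge6$, and let $J\notin Z_n$ be such a point. Omit one level, or two
levels of different spins. Then the remaining forms $p_\al$ have no nonzero
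common zero, and the remaining vectors $g_\al$ span $\C^n$.
\end{lem}

\begin{proof}
At least two spins are untouched. If $p_\al(X)=0$ for the remaining levels,
then \eqref{traces} gives first $e_1(X)=0$ and then $p_\al(X)=0$ for the
omitted levels. So $X=0$. In the same way, if $g_\al\cdot x=0$ for the
remaining levels, then $\sum x_i=0$ and $p_\al(\hat x)=0$ for all $\al$. So
$x=0$.
\end{proof}

\begin{lem}\label{free}
Let $n\ge6$. If $f_n(J)\ne0$, then $f_{n+1}(J,0)\ne0$.
\end{lem}

\begin{proof}
Let $J\notin Z_n$. If levels of different spins are distinct, then
$d\sigma_{n+1}$ and $d\psi_n$ have the same kernel at $(J,0)$. So
$(J,0)\notin Z_{n+1}$ by Lemma \ref{step}(a).

Consider a component of the hypersurface on which two levels of different
spins coincide. Translation by $tC_n$ adds $t([S]-[S'])/2$ to the difference
of levels of spins $S,S'$. So the translates of the component fill an open
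set, and at its generic point the levels of each spin are distinct. Two
coincidences along the component would make two differences of levels
proportional on an open set. By Corollary \ref{gaps}, there is only one.

Let $J\notin Z_n$ be such a generic point, and let $(X,x)$ lie in the kernel
of $d\sigma_{n+1}$. By \eqref{block}, $p_\al(X)=g_\al\cdot x=0$ for all
levels except the two that coincide. Lemma \ref{omit} gives $X=0$ and $x=0$.

Thus the zeros of $f_{n+1}(J,0)$ lie in the union of $Z_n$ and a set of
codimension two. Since they form a hypersurface or the empty set, they are
zeros of $f_n$.
\end{proof}

\begin{lem}\label{codim}
For $N\ge12$ the set $Z_N$ has codimension at least two.
\end{lem}

\begin{proof}
Split the sites into two sets of at least six elements. Consider couplings
$J\oplus K$ with no interaction between the two sets, and let $J$ and $K$ be
simple and regular. The levels of $J\oplus K$ are $\la_\al(J)+\la_\beta(K)$.
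Write a tangent vector as $(X,Y,x)$, where $x$ is the matrix of couplings
between the sets. If $\al,\beta$ have spins $S,S'$, then the compression of
$H(X,Y,x)$ to the corresponding eigenvector of total spin $T$ is
\[
p_\al(X)+p_\beta(Y)+\frac{[T]-[S]-[S']}{2[S][S']}\;g_\al^t\,x\,g_\beta\,,
\]
the last term being absent if $SS'=0$. Let $(X,Y,x)$ lie in the kernel of
$d\sigma_N$. Then $p_\al(X)+p_\beta(Y)=0$ and $g_\al^txg_\beta=0$ for every
pair $(\al,\beta)$ whose sum $\la_\al(J)+\la_\beta(K)$ differs from all the
other sums.

Suppose that there is at most one coincidence, between $(\al,\beta)$ and
$(\al',\beta')$. Then $\al\ne\al'$ and $\beta\ne\beta'$. For each level of
$J$ we lose at most one level of $K$, so Lemma \ref{omit} gives $x=0$. All
the numbers $p_\al(X)$ are equal, and they vanish because $H(X)$ has zero
trace on the whole tensor product. So $X=0$ and likewise $Y=0$. Thus
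$J\oplus K$ is regular. In particular, the polynomial $f_N(J\oplus K)$ is not
identically zero.

Suppose that a component of its zero set projects dominantly to both factors.
At a generic point of this component $J$ and $K$ are simple and regular, so
at least two coincidences hold along it. Locally the component is given by
one equation
\[
\la_\al(J)-\la_{\al'}(J)=\la_{\beta'}(K)-\la_\beta(K)\,,
\]
which fixes only the relative scale of $J$ and $K$. Divide the second
coincidence by this one. A function of the direction of $J$ is then equal to
a function of the direction of $K$, so both are constant. By Corollary
\ref{gaps} the two coincidences are the same, a contradiction.

Hence $f_N(J\oplus K)=u(J)\,v(K)$ with $u,v$ homogeneous. By Lemma
\ref{free}, neither $f_N(J\oplus0)$ nor $f_N(0\oplus K)$ vanishes
identically. So $v(0)\ne0$ and $u(0)\ne0$. Therefore $f_N(0)\ne0$, and $f_N$
is constant.
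\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We return to real couplings. Let $N\ge12$ and $\sigma=\sigma_N$. By Lemma
\ref{codim}, the set \eqref{bad} has codimension at least two. So its
complement $\mathcal U$ is connected. Let $\mathcal C$ be the set of pairs
$(J,J')\in\mathcal U\times\mathcal U$ for which there is an analytic germ
$\phi$ with $\phi(J)=J'$ and $\sigma\circ\phi=\sigma$. Since $\sigma$ is
injective near $J'$, the set $\mathcal C$ is locally the graph of $\phi$.

The set $\mathcal C$ is closed in $\mathcal U\times\mathcal U$. Indeed, let
$(J,J')$ be a limit of its points. Choose an analytic map $\tau$ such that
$\tau\circ\sigma$ is the identity near $J'$, and set $\phi=\tau\circ\sigma$
on a small ball around $J$. The identity $\sigma\circ\phi=\sigma$ holds on an
open subset of the ball, and hence on the whole ball.

The map $\sigma$ is proper and $\mathcal U$ is a union of its fibres. So the
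first projection $\mathcal C\to\mathcal U$ is a finite covering. The
symmetric group acts freely on $\mathcal U$, because $\sigma$ is locally
injective there. Over a rigid point the covering has $N!$ sheets. Therefore
$\mathcal C$ consists exactly of the pairs related by a permutation.

The points of $\mathcal U$ that are not determined form a semialgebraic set.
Suppose that it has interior points. Semialgebraic choice then gives an
analytic map $\phi$ on some open set such that $\sigma\circ\phi=\sigma$ and
$\phi(J)$ is not a permutation of $J$. This contradicts the description of
$\mathcal C$. So the set lies in a proper algebraic subset, and a generic $J$
is determined. In view of Lemma \ref{simple}, Theorem \ref{T3} is proved.
\qed

\end{document}
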